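# Robust Equilibria Exist in Concurrent Stochastic Reachability Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verifying multi-agent systems with uncertain transition probabilities calls for an equilibrium concept that always has solutions. The robust Nash equilibria recently proposed for concurrent stochastic games must be equilibria of every admissible model, and they can fail to exist. We prove that approximate equilibria always exist when each player instead maximises her own worst-case value. Every finite robust concurrent stochastic game with reachability objectives has a worst-case $\varepsilon$-equilibrium in finite-memory strategies, for every $\varepsilon>0$. The number of players and the $(s,a)$-rectangular uncertainty sets are arbitrary. We assume no discounting, stopping condition, irreducibility, graph preservation or shared randomness. For semialgebraic uncertainty sets, including intervals, such an equilibrium can be computed.

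## 1 Introduction

Autonomous agents that share an environment act simultaneously, pursue different goals, and rely on models whose probabilities are only estimates. *Concurrent stochastic games* (CSGs) capture the first two features. He and Parker [6] added the third with *robust CSGs* (RCSGs), in which each transition distribution is only known to lie in a given set.

In the zero-sum case, nature can be merged with the opponent. The nonzero-sum case is harder. The robust Nash equilibria of [6] must be equilibria under every resolution of the uncertainty. As shown there, they need not exist. The algorithm of [6] treats two players under a stopping assumption, and it can halt without an answer.

A different concept, due to Aghassi and Bertsimas [1], lets each player judge a profile by her own worst case. It is the multi-player form of the objective used for robust MDPs [7,11]. We settle its existence for unbounded reachability, the basic objective of probabilistic verification.

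**Contributions and challenges.** We prove that every RCSG with reachability objectives has a finite-memory worst-case $\varepsilon$-equilibrium (Theorem 1). We deduce a synthesis procedure that always terminates (Theorem 3).

There are three difficulties. Reachability values are discontinuous in the strategies, so the usual fixed-point argument fails. Each player faces a different worst case, so the equilibrium need not be an equilibrium of any single model (Example 1). Finally, without graph preservation, nature can delay the play forever or cancel the players' progress. We show that a game without equilibria contains a cyclic structure that we call a *trap*. Inside a trap, all of nature's options to leave reduce to one coordinatewise retraction. An index argument compatible with this retraction then gives a contradiction.

**Related work.** Worst-case equilibria are known to exist in one-shot games [1], in discounted games [8], and in average-reward games under irreducibility or communication assumptions [13].

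Without uncertainty, the two-player case is due to Vieille [16], and the general case was settled only recently. Cardozo [3] treats absorbing games. Yin [17] treats stochastic games with bounded Borel payoffs, and cites work of Schiffner on finite games and of Moustakas on positive recursive games, which we know only through [17]. Yin's objectives are more general than ours, but the transition law is fixed and common to all players. Adding nature as a player does not produce our model, since her choice would then be public and shared by everyone.

Our proof does not invoke these existence theorems, but it borrows ideas from them. From [3,17] come the pricing of continuation promises, the counting of one-shot equilibria by index on components of sublevel sets, and the special role of *controllers*. The quadratic charge in Definition 4 adapts the variance cost of [17]. Rare joint departures go back to Solan [14], and jointly controlled lotteries to [2].

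## 2 Preliminaries

Let $\mathcal D(X)$ be the set of distributions on a finite set $X$. Vector inequalities, $\wedge$ (minimum) and $\vee$ (maximum) are coordinatewise. A scalar combined with a vector stands for a constant vector.

### 2.1 Robust Concurrent Stochastic Games

**Definition 1 (RCSG).** An RCSG has players $1,\dots,n$, a finite set $S$ of states, and finite nonempty action sets $A_j(s)$. For each state $s$ and joint action $\alpha$, it has a nonempty *uncertainty set* $\mathcal P_{s\alpha}\subseteq\mathcal D(S)$.

Players observe past states and actions, and they randomise independently. A profile has *finite memory* if it depends on the history only through a finite deterministic automaton. A strategy $\tau$ of nature selects a member of $\mathcal P_{s\alpha}$ after each history ending in $(s,\alpha)$. This is the dynamic semantics of [7,11]. The players see only the resulting state.

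We take the uncertainty sets to be compact. Passing to closures changes no worst-case value, since nature can approximate her $k$-th choice within $\eta2^{-k}$.

### 2.2 Topological Tools

The equilibria of a finite one-shot game are the fixed points of Nash's map [10], which is continuous in the profile and the payoffs. Every relatively clopen set of equilibria has an integer *index* [5]. The index is additive and vanishes on the empty set. It is invariant under homotopies that have no fixed point on the boundary of an isolating neighbourhood. A constant map has index $1$.

A *continuum* is a nonempty compact connected set. We use two standard facts [9]. Every sequence of continua in a compact metric space has a subsequence that converges to a continuum in the Hausdorff metric. If $G$ is a proper open subset of a continuum $X$, then the closure of each component of $G$ meets $X\setminus G$ (*boundary bumping*).

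## 3 Worst-case Equilibria

Give each player $j$ a target set, and let $X_j$ be the indicator that it is visited.

**Definition 2 (Worst-case $\varepsilon$-equilibrium).** For a profile $\sigma$ and a starting state $s$, put
$$U_j(s,\sigma)=\inf_\tau \mathbb E_s^{\sigma,\tau}[X_j],\qquad B_j(s,\sigma)=\sup_{\sigma_j'}U_j\big(s,(\sigma_j',\sigma_{-j})\big).$$
The *regret* of $\sigma$ at $s$ is $\max_j(B_j-U_j)$. The profile is a *worst-case $\varepsilon$-equilibrium* if its regret is at most $\varepsilon$ at every starting state.

*Example 1.* Player 1 picks a row and player 2 a column of a $2\times2$ table. Off the diagonal, only player 1 reaches her target. At the bottom right, only player 2 does. At the top left, player 1 succeeds with probability $p\in[\frac14,\frac34]$, and player 2 succeeds otherwise.

If the top-left cell is worth $(v_1,v_2)\in(0,1)^2$, the unique equilibrium plays top with probability $1/(1+v_2)$ and left with probability $1/(2-v_1)$. A fixed model has $(v_1,v_2)=(p,1-p)$, so no profile is an equilibrium of all models. The worst-case equilibrium has $v_1=v_2=\frac14$ and is an equilibrium of none of them.

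**Theorem 1 (Existence).** *For every RCSG with reachability objectives and every $\varepsilon>0$, there is a finite-memory worst-case $\varepsilon$-equilibrium.*

By a product with automata, the same holds for until and co-safe LTL objectives. Memory is necessary even without uncertainty [4]. We prove the theorem in a normal form.

**Definition 3 (Arena).** An *arena* has finitely many nodes. Each nonterminal node $s$ has a finite set $E_s$ of edges, and an edge $e$ leads to a node $e^+$.

- At a *decision node*, $E_s=\prod_jA_j(s)$.
- At a *nature node*, nature picks a distribution from a nonempty compact set $\mathcal P_s\subseteq\mathcal D(E_s)$.
- A *terminal node* pays a vector in $[0,1]^n$.

The edges taken are public, and infinite plays pay $0$. Definition 2 applies with $X_j$ the payoff of player $j$.

**Theorem 2 (Existence in arenas).** *Every node of an arena has finite-memory profiles of arbitrarily small regret.*

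*Proof of Theorem 1.* Insert a nature node after each joint action. Record the set $D$ of players whose targets have been visited, and use downward induction on $D$. Players in $D$ have no regret. Make each node with a larger set terminal, paying the vector $U$ of a finite-memory profile with regret at most $\varepsilon/2$ there. Theorem 2 gives a profile with regret at most $\varepsilon/2$ in this arena. Appending the chosen profiles preserves $U$ and increases $B$ by at most $\varepsilon/2$ for the players outside $D$. ∎

## 4 Promises and Traps

Suppose that Theorem 2 fails. Fix an arena, a node $s_0$ and $h\in(0,\frac14]$ such that every finite-memory profile has regret at least $4h$ at $s_0$.

**Promises.** Put $\phi(z)=\|z-h\|_2^2/h^2$ for $z\in\mathbb R^n$.

**Definition 4 (Promise).** A pair $(b,u)$ of vectors is *attainable* at $s$ if, for all $z\in[0,\infty)^n$ and $\eta>0$, some finite-memory profile satisfies
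$$B(s,\sigma)\le b+z+\eta,\qquad U(s,\sigma)\ge u-\phi(z)-\eta .$$
The set of *promises* at $s$ is
$$K_s=\{(b,r)\in[h,\infty)^n\times[0,\infty):(b,b-r)\text{ is attainable at }s\}.$$
There is a *threat of level* $b$ at $s$ if, for each $\eta>0$, some finite-memory profile has $B(s,\sigma)\le b+\eta$.

We write $b(p)$ and $r(p)$ for the two parts of a promise $p$, and call $z$ the *shift*. Shifts will let us vary continuation values at only quadratic cost. Each construction below combines finitely many finite-memory profiles using finitely many bounded counters, so it preserves finite memory. We suppress the arbitrarily small error $\eta$. The following facts are immediate.

- **(K1)** If $(b,r)\in K_s$, the shift $z=h$ gives regret at most $r+h$ and shows that $b-r\le1$. The shift $z=0$ gives a threat of level $b$. Conversely, a threat of level $b\ge h$ gives $(b,\max_jb_j)\in K_s$.
- **(K2)** $K_s$ is closed and nonempty. If $(b,r)\in K_s$ and $0\le z\le\zeta$ for a scalar $\zeta$, then $(b+z,r+\zeta)\in K_s$.
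- **(K3)** Two promises $(b,r)$ and $p'$ at maximum-norm distance $d$ are joined in $K_s$ by two segments through $(b+d,r+3d)$. So $K_s$ is connected, and components of its open subsets are open and path connected.

A promise $p\in K_s$ has *slack* if $p-\delta\in K_s$ for some $\delta>0$. For every promise $p$ and $\eta>0$, the promise $p+\eta$ has slack.

**Heights and tables.** A *height* is a smooth function $H$ on $[0,\infty)^{n+1}$ with positive partial derivatives, positive definite Hessian and compact sublevel sets. Adding a sufficiently small multiple of a smooth, compactly supported function gives another height. Write $X^{<c}=X\cap\{H<c\}$, and define $X^{\le c}$ similarly.

A *table* at $s$ assigns a promise $p_e\in K_{e^+}$ to each $e\in E_s$. At a decision node, its *outputs* are the points $\sum_ex(e)p_e$, where $x$ is an equilibrium of the one-shot game with payoffs $b(p_e)$. At a nature node, its only output is the point $(b,r)$ with
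$$b_j=\min_{P\in\mathcal P_s}\sum_eP(e)\,b_j(p_e),\qquad r=\max_{P\in\mathcal P_s}\sum_eP(e)\,r(p_e).$$

**Lemma 1 (Prefixing).**

(a) *Let $x$ be a product distribution at a decision node $s$. Let $p_e\in K_{e^+}$ on its support, and put $p=\sum_ex(e)p_e$. Suppose that each supported action of each player $j$ gives $b_j(p_e)$ the mean $b_j(p)$. Suppose that each other action of $j$ leads to threats whose mean level for $j$ is at most $b_j(p)$. Then $p\in K_s$.*

(b) *Every output $p$ lies in $K_s$. Moreover $H(p)\le\sum_e\mu(e)H(p_e)$, where $\mu$ is the equilibrium, or a distribution attaining the maximum that defines $r$. Equality forces $p_e=p$ on the support of $\mu$.*

*Proof.* For (a), fix a shift and play $x$. Continue with the profiles for $p_e$ at that shift, and with the threats after an unsupported action. This also gives $p\in K_s$ in (b) at decision nodes. At a nature node, continue in the same way. The bound on $B$ is clear, and $\sum_eP(e)(b_j(p_e)-r(p_e))\ge b_j-r$ for every $P$. In both cases $p\le\sum_e\mu(e)p_e$, so monotonicity and strict convexity give the rest. ∎

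**Definition 5 (Trap).** A *trap* $\mathcal T$ consists of a nonempty set $C$ of nonterminal nodes and a nonempty set $R_s\subseteq E_s$ of *inner* edges at each $s\in C$. Each remaining, *outer*, edge at a node of $C$ carries a promise $y_e\in K_{e^+}$. We require the following.

1. Inner edges lead into $C$ and make $C$ strongly connected.
2. At a nature node, $R_s$ is an inclusion-minimal set with $P(R_s)=1$ for some $P\in\mathcal P_s$.
3. At a decision node, $R_s=\prod_jR_{s,j}$. An *exit of $j$* is an outer edge obtained from an inner one by changing only the action of $j$. The promises on exits have slack.
4. The vectors $t$ and $g$ defined next satisfy $t<g$.

Let $t_j$ be the largest $b_j(y_e)$ over the exits of $j$, or $0$ if she has none. Let $Y$ be the closure of the set of conditional means
$$\sum_{e\notin R_s}P(e)y_e\Big/\big(1-P(R_s)\big),$$
taken over nature nodes $s\in C$ and $P\in\mathcal P_s$ with $P(R_s)<1$. Put $g_j=\min_Yb_j$ and $r_0=\max_Yr$. If $Y$ is empty, put $g=\infty$ and $r_0=0$.

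Fix $\delta\in(0,h]$ with $y_e-\delta\in K_{e^+}$ for all exits $e$, and define
$$O=\{p:b(p)>t\},\qquad \Pi(b,r)=(b\wedge g,\ r\vee r_0).$$
In $O$ no player wants to exit. The retraction $\Pi$ accounts for nature's options to leave.

**Lemma 2 (Circulation).** *In a trap, the following hold.*

(a) *Every node of $C$ has a threat of level $(t-\delta)\vee0$.*

(b) *If $(b,r)\in K_s$ for some $s\in C$ and $b\ge t-\delta$, then $\big(b\wedge g,\ (b-r)\wedge(g-r_0)\big)$ is attainable at every node of $C$.*

(c) *The set $L=\{p\in K_s:\Pi p=p,\ b(p)\ge t-\delta/2\}$ is the same for all $s\in C$. The map $\Pi$ sends $K_s\cap\{b\ge t-\delta/2\}$ onto $L$, and $H(\Pi p)\le\max\{H(p),\max_YH\}$.*

*Proof (Sketch).* The players tour the trap many times before delivering the promise. Nature either lets them finish or leaves with a conditional mean in $Y$. The full proof is in Appendix A.1. ∎

Applying $\Pi$ to the paths in (K3) shows that $L$ is locally path connected.

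**Definition 6 (Anchored trap).** Let $\mathcal T$ be a trap, $H$ a height, $m\in L\cap O$ and $H(m)<\bar a\le\infty$. For $s\in C$, let $W_s$ be the component of $m$ in $K_s^{<\bar a}$. The *escape level* $a$ is the infimum of those $c$ for which a continuum in $L^{\le c}$ contains $m$ and a point outside $O$.

The tuple $(\mathcal T,H,m,\bar a)$ is *anchored* if $m$ minimises $H$ on every $W_s$ and each outer promise $y_e$ is of one of three kinds:

- it is *low*, meaning that $H(y_e)<H(m)$;
- it equals $m$;
- the edge $e$ leaves a decision node, and $y_e$ is connected to $m$ in $K_{e^+}^{<\min(a,\bar a)}$.

**Lemma 3 (Extraction).** *Let $c\le\infty$, and for each $s$ in a nonempty set $S_0$ of nodes let $V_s$ be a component of $K_s^{<c}$. Put $\nu=\max_{s\in S_0}\min_{V_s}H$, and call the maximising nodes* top. *Assume the following.*

- *Top nodes are nonterminal. Each of their edges is either* free, *with $e^+\in S_0$, or* pinned *to a promise $\hat y_e\in K_{e^+}$.*
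- *Each $\hat y_e$ has height below $\nu$, or has height $\nu$ and lies in no $V_s$.*
- *At a top node $s$, a table has an output in $V_s$ whenever its free entries lie in $V_{e^+}$ and its pinned entries lie in the component of $\hat y_e$ in $K_{e^+}^{<c}$.*

*Then there is an anchored trap $(\mathcal T,H',m,c)$ with the following properties.*

1. *Its nodes are top, its inner edges are free, $\{H'<c\}=\{H<c\}$, and $W_s=V_s$.*
2. *Free outer edges carry points of $V_{e^+}$.*
3. *A pinned edge carries $\hat y_e$, replaced by $\hat y_e+\eta$ for a small $\eta>0$ if it leaves a decision node and $\hat y_e$ lacks slack. These promises are low.*
4. *If $C=S_0$ and all $H(\hat y_e)<\nu$, then $H'=H$.*

*Proof (Sketch).* Fill the tables with minimisers. At a top node, an output can use only entries equal to the top minimiser $m$. If players could leave such entries at a tie, or by a rare joint action, then $m$ could be improved. This forces the rectangles of Definition 5. The full proof is in Appendix A.2. ∎

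## 5 Existence of Equilibria

A trap $\mathcal T'$ *refines* an anchored trap if $C'\subseteq C$ and $R_s'\subseteq R_s$ for $s\in C'$, old outer edges keep their promises, and each new outer edge $e$ carries a point of $W_{e^+}$.

**Proposition 1 (Confinement).** *Every anchored trap has a refinement $\mathcal T'$ with $W_s\subseteq O'$ for all $s\in C'$.*

*Proof (Sketch).* Otherwise, follow a lowest route from $m$ out of $O$. It ends in another component of a sublevel set. The equilibria that use only inner edges have index $1$ along the route, so Lemma 3 applies to that component. This produces a counterexample with fewer inner edges, or one nested inside the first. Neither can happen forever. The full proof is in Appendix B. ∎

*Proof of Theorem 2.* Take the height
$$H(p)=r(p)+\frac{h}{4(n+1)}\|p+1\|_2^2 .$$
Let $S_0$ be the set of all nodes, $c=\infty$ and $V_s=K_s$. By (K1), $r\ge3h$ on $K_{s_0}$, so $\nu\ge3h$. A terminal with payoff $w$ has the promise $(w\vee h,h)$, of height at most $2h$, so it is not top. Declare all edges free. Outputs exist by Nash's theorem, so Lemma 3 gives an anchored trap.

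By Proposition 1, some trap $\mathcal T'$ of top nodes has $K_s\subseteq O'$ for $s\in C'$. By Lemma 2(a) and (K1), such a $K_s$ contains $(b,\max_jb_j)$, where $b=(t'-\delta')\vee h$. If some player $j$ had an exit, then $t'_j\ge h$ and $b_j\le t_j'$, which is impossible. So $t'=0$, and $K_s$ contains $(h,h)$. This point has height at most $2h<\nu$, although $s$ is top. This contradiction proves the theorem. ∎

## 6 Equilibrium Computation

**Theorem 3 (Synthesis).** *Given a rational $\varepsilon>0$ and an RCSG with reachability objectives whose uncertainty sets are semialgebraic over $\mathbb Q$, one can compute a finite-memory worst-case $\varepsilon$-equilibrium with real algebraic probabilities.*

*Proof.* Fix a memory automaton and treat the action probabilities as variables. On the product with this automaton, each of $U_j$ and $B_j$ is the least nonnegative fixed point of a monotone, continuous, semialgebraic Bellman operator. Indeed, the iterates from zero are guaranteed within finitely many steps and converge to this fixed point. Conversely, nature enforces the fixed point as an upper bound by always choosing a minimising distribution.

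Hence the existence of probabilities giving regret at most $\varepsilon$ is a first-order sentence over the reals. It is decidable, and algebraic witnesses can be found [15]. Enumerate all automata. By Theorem 1, the search terminates. ∎

## 7 Conclusion

Worst-case $\varepsilon$-equilibria give nonzero-sum reachability queries on RCSGs a semantics that always has finitely representable solutions. The theorem concerns deviations from the start of play under dynamic uncertainty. We have not proved equilibrium after every history, and we do not treat static uncertainty or safety and mean-payoff objectives. Bounding the memory, and hence the cost of synthesis, is also left open.

## Appendix A. Proofs for Promises and Traps

### A.1 Proof of Lemma 2

By compactness of $\mathcal P_s$ and minimality of $R_s$, there is $c_0>0$ such that at each nature node of $C$,
$$P(e)+P(E_s\setminus R_s)\ge c_0\qquad(e\in R_s,\ P\in\mathcal P_s).\tag{1}$$

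**(a)** Prescribe inner joint actions as long as only inner edges have been taken. After an exit $e$, use the threat of level $b(y_e)-\delta$. Nature can stay on inner edges. A deviator $j$ then either never terminates or takes one of her own exits.

**(b)** Fix a shift $z$ and a large integer $k$. At each decision node, prescribe its inner edges in cyclic order. After a unilateral deviation, which produces an inner edge or an exit, use the corresponding threat from (a). After an outer edge $e$ at a nature node, use the profile for $y_e$ with shift $z$. Once every node of $C$ has been left $k$ times, *switch* at the next visit to $s$ to the profile for $(b,r)$ with shift $z$.

Suppose that everyone complies. On plays that use inner edges forever without switching, almost surely every inner edge of a node visited infinitely often is taken infinitely often. This follows from (1) and the conditional Borel–Cantelli lemma [12]. Strong connectivity would then force a switch. So, against any nature strategy, the play almost surely switches or takes an outer nature edge. The conditional payoff is at least $b-r-\phi(z)$ in the first case and at least $g-r_0-\phi(z)$ in the second.

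Now let $j$ deviate. Threats and infinite plays give her at most $b_j\wedge g_j$. If $b_j\le g_j$, nature stays on inner edges and holds her to $b_j+z_j$. Otherwise, choose a nature node $s'$ and a distribution $P$ whose conditional mean is within $\eta$ of $g_j$ in coordinate $j$. Nature uses $P$ at $s'$ and stays on inner edges elsewhere. A switch has probability at most $P(R_{s'})^k$, so for large $k$ player $j$ gets at most $g_j+z_j+2\eta$.

**(c)** We have $(b\wedge g)-(r\vee r_0)\le(b-r)\wedge(g-r_0)$. So (b) makes $\Pi p$ a promise at every node of $C$. Since $g>t$, the claims about $L$ follow. If $r(p)\ge r_0$, then $\Pi p\le p$. Otherwise $\Pi p\le y$ for a point $y\in Y$ with $r(y)=r_0$. This bounds the height. ∎

### A.2 Proof of Lemma 3

**Step 1: breaking ties.** For a top node $s$, let $M_s$ be the compact set of minimisers of $H$ on $V_s$. Choose an inclusion-minimal set $M$ among these, and let $S_1$ consist of the top nodes with $M_s=M$. For each other top node, pick a point of $M_s\setminus M$. Pick also all pinned promises of height $\nu$. None of the picked points lies in $M$.

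Subtract from $H$ a small bump that is positive at the picked points and has compact support in $\{H<c\}\setminus M$. This gives a height $H'$ with $\{H'<c\}=\{H<c\}$. If no point was picked, take $H'=H$. For $s\in S_1$, the minimisers on $V_s$ still form $M$. All other minima, and all pinned promises, now lie below $\nu$.

Fix $m=(b^*,r^*)\in M$ and build a table at each $s\in S_1$. Free edges into $S_1$ get $m$ and are called *neutral*. Other free edges get a point of $V_{e^+}$ below height $\nu$. Pinned edges get $\hat y_e$. At decision nodes, add a small $\eta$ to the non-neutral entries that lack slack. Fix a common slack $\delta\le h$ for the non-neutral entries at decision nodes.

Call a distribution *neutral* if it is supported on neutral edges. Each table has an output in $V_s$, whose height is at least $\nu$. By Lemma 1(b), this output is $m$ and arises from a neutral equilibrium or a neutral member of $\mathcal P_s$.

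**Step 2: threats.** Play these neutral equilibria as long as only neutral edges are taken. After a non-neutral decision edge $e$, use the threat of level $b(p_e)-\delta$. Nature can stay on neutral edges. Value each decision edge at $b_j(p_e)-\delta$. Then every action of $j$ has mean value at most $b_j^*-\delta$, and infinite plays pay $0\le b_j^*-\delta$. So we have a threat of level $b^*-\delta$ on $S_1$. Consequently every decision edge $e$ out of $S_1$ leads to a threat of level $b(p_e)-\delta$.

**Step 3: rare departures.** Let $x$ be any neutral equilibrium at a decision node $s\in S_1$. Let $J$ be a nonempty set of players, with actions $\alpha_j\notin\operatorname{supp}x_j$ for $j\in J$. Assume that $(\alpha_{J'},x_{-J'})$ is neutral for every proper subset $J'$ of $J$. If $J=\{j\}$, assume also that $\alpha_j$ yields exactly $b^*_j$. We claim that $(\alpha_J,x_{-J})$ is neutral.

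Suppose not. The mean $y$ of the table under $(\alpha_J,x_{-J})$ then has $H'(y)<\nu$. Let each $j\in J$ play $\alpha_j$ with a small probability $\lambda$, all other play following $x$. Call an edge *rare* if every member of $J$ uses her new action. Rare edges have total probability $q=\lambda^{|J|}$, and all other supported edges are neutral. Put $p'=(1-q)m+qy$.

For a supported action $\alpha$ of a player $j$, let $\pi(\alpha)$ be the conditional probability of a rare edge. Add a constant $\xi_j(\alpha)$ to her payoff on the non-rare edges where she plays $\alpha$, chosen so that $\alpha$ yields exactly $b_j(p')$. If $J=\{j\}$, then $\xi_j=0$ does this for $j$. In all other cases $\pi(\alpha)\le\lambda$, and $\xi_j(\alpha)=O(q+\pi(\alpha))$. In these cases $\pi(\alpha)\le q$, except that $\pi(\alpha_j)=\lambda^{|J|-1}$ for $j\in J$, and that action has probability $\lambda$. Set $\xi=0$ on rare edges. Then
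$$\mathbb E\,\xi=0,\qquad \|\xi\|_2=O(\lambda),\qquad \mathbb E\|\xi\|_2^2=O(q\lambda).$$

Fix a shift $z\ge0$ and continue as follows.

- After a rare edge $e$, use the profile for $p_e$ with shift $z$.
- After another supported edge, use the profile for $m$ with shift $z+\xi$. If $z+\xi$ has a negative coordinate, use the threat of level $b^*-\delta$ instead. For small $\lambda$ it meets the same two bounds, because then $\phi(z+\xi)>1\ge b^*-r^*$.
- After an unsupported action of a player $j$, use the threats of Step 2. Their mean level is at most $b_j^*-\delta+O(\lambda)\le b_j(p')$.

Since $\mathbb E\,\phi(z+\xi)=\phi(z)+\mathbb E\|\xi\|_2^2/h^2$, we obtain $p'+(0,O(q\lambda))\in K_s$. The height of this promise is at most $\nu-q(\nu-H'(y))+O(q\lambda)$. For small $\lambda$ it lies in $V_s$ and below $\nu$, a contradiction.

**Step 4: rectangles.** For a neutral equilibrium $x$, let $N_j(x)$ be the set of actions $\alpha$ for which $(\alpha,x_{-j})$ is neutral. Step 3 has two consequences:

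- actions outside $N_j(x)$ yield strictly less than $b_j^*$;
- every edge of $\prod_jN_j(x)$ is neutral, by induction on the number of coordinates outside the supports.

Fix $x$, and put $R_{s,j}=N_j(x)$ and $F=\prod_j\mathcal D(R_{s,j})$. Let $x'\in F$ be an equilibrium. Then $R_{s,k}\subseteq N_k(x')$ for every $k$. The second consequence, applied to $x'$, therefore gives $N_j(x')\subseteq N_j(x)$. So all actions outside $R_{s,j}$ are strictly worse at $x'$. The equilibria thus form a nonempty clopen subset of $F$, and hence all of $F$. In particular, every exit $e$ of $j$ has $b_j(p_e)<b_j^*$. It is therefore non-neutral and has slack.

**Step 5: the trap.** At each nature node of $S_1$, let $R_s$ be a minimal set of neutral edges supporting a member of $\mathcal P_s$. Let $C$ be a bottom strongly connected component of the resulting graph, and put $y_e=p_e$ on outer edges. Step 4 gives $m\in O$. At nature nodes, the output and all inner entries equal $m$. Hence every conditional mean has $b\ge b^*$ and $r\le r^*$. So $\Pi m=m$ and $t<g$. All outer promises are low or equal to $m$, so the trap is anchored. Properties 1–4 hold by construction. ∎

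## Appendix B. Proof of Proposition 1

Fix a counterexample $(\mathcal T,H,m,\bar a)$ with as few inner edges as possible. Outer promises at nature nodes have height at most $H(m)$. By convexity and Lemma 2(c),
$$\max_YH\le H(m),\qquad H(\Pi p)\le\max\{H(p),H(m)\}.\tag{2}$$
A path can be stopped when it first leaves $O$ and then mapped by $\Pi$. So, for $s\in C$,
$$\text{if a path from }m\text{ in }K_s^{<c}\text{ leaves }O,\text{ then }a<c.\tag{3}$$
Since $\mathcal T$ refines itself, some $W_s$ leaves $O$, and so $a<\bar a$. By Section 2.2, some continuum in $L^{\le a}\cap\overline O$ contains $m$ and a point outside $O$.

### B.1 Descent and the Shape of the Trap

A *witness* is a point $p\in L\setminus O$ with $b(p)\ge t-\delta/4$. Let $\theta$ be the largest height of an outer promise.

**Lemma B.1 (Descent).** *We have $H(m)<a$ and $\theta<a$. There is $\lambda_0>0$, depending only on $\mathcal T$, with the following property. If $p$ is a witness with $H(p)\le a$ and $b_j(p)\le t_j$, then there is a path $(p_\lambda)_{0\le\lambda\le\lambda_0}$ in $L$ that starts at $p$, keeps $b_j$ constant, and satisfies $H(p_\lambda)\le a-\lambda(a-\theta)$.*

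*Proof.* Let $e$ be an exit of $j$ attaining $t_j$, at a node $s$. Put $y=y_e-(t_j-b_j(p))\in K_{e^+}$. Let $j$ take $e$ with probability $\lambda$, continuing with $y$. Otherwise she takes an inner edge, continuing with $p$. The other players use their actions in $e$. Both choices give $j$ the value $b_j(p)$.

By Lemma 2(a) and slack, any other action of $j$ can be held to $b_j(p)-\delta/2$. A deviation by $k\ne j$ can be held to $(1-\lambda)(b_k(p)-\delta/2)+\lambda$. This is at most $(1-\lambda)b_k(p)$ when
$$\lambda\le\lambda_0:=\frac{\delta}{4\max\{1,t_1,\dots,t_n\}}.$$
By Lemma 1(a), $p'_\lambda=(1-\lambda)p+\lambda y\in K_s$. Also $b(p'_\lambda)\ge t-\delta/2$. Put $p_\lambda=\Pi p'_\lambda$.

Apply this to a point outside $O$ on the continuum above. Since $m\in O$, we have $y_e\ne m$, so $H(y_e)<a$ by Definition 6. For $\lambda>0$, the point $p_\lambda'$ lies in $W_s$ and has height below $a$. Hence $H(m)<a$, and then $\theta<a$. The height bound follows from convexity and Lemma 2(c). ∎

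A component of $L^{<a}$ is *escaping* if it contains a witness. The component of $m$ is not escaping. Each escaping component meets the compact set $L^{\le a-\lambda_0(a-\theta)}$. Since components are open, only finitely many are escaping. If $p\in L^{\le a}\cap(\overline O\setminus O)$, then the points $p_\lambda$ with $\lambda>0$ lie in an escaping component.

**Lemma B.2 (Shape).** *Each nature node of $C$ has exactly one inner edge. At each decision node, at most one player has several inner actions; we call her a* controller. *If $i$ is a controller and $p,p'\in L$ satisfy $b_i(p)=b_i(p')$, then the segment $[p,p']$ lies in $L$.*

*Proof.* Suppose that a nature node has several inner edges, and let $p,p'\in L$. Put $p$ on one inner edge, $p'$ on the others, and $y_e$ on the outer edges. Conditional means over outer edges have $b\ge g\ge b(p)\vee b(p')$ and $r\le r_0\le r(p)\wedge r(p')$. By (1), every $P$ gives each of the two groups of inner edges mass at most $1-c_0$. Some $P$ is supported on inner edges, and it gives each group mass at least $c_0$. So each coordinate of the output is a convex combination of the corresponding coordinates of $p$ and $p'$, with both weights at least $c_0$.

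The output thus lies in $L$, within $(1-c_0)\|p-p'\|_\infty$ of both points. Its height is at most $\max\{H(p),H(p'),H(m)\}$.

Suppose instead that two players each have two inner actions at one node. Let both mix uniformly between them, and place $p,p'$ on the four edges in a checkerboard pattern. Unsupported actions meet threats of level at most $(t-\delta)\vee0$ for the deviator. Lemma 1(a) gives $(p+p')/2\in L$.

In either case, start with $m$ and a witness $w$ of height below $a$, and repeatedly insert such intermediate points between neighbours. The gaps shrink geometrically. Since $L$ is closed, we obtain a path from $m$ to $w$ in $L$ of height at most $\max\{H(m),H(w)\}<a$. This contradicts the definition of $a$.

For the last claim, let $i$ mix between two inner edges carrying $p$ and $p'$, with the same threats. ∎

**Lemma B.3 (Route).** *There is a continuum $\Gamma\subseteq L^{\le a}\cap\overline O$ containing $m$ and a point $p^\circ\notin O$, and a descent from $p^\circ$ enters an escaping component $Z$. If there is a controller, they can be chosen so that $Z$ is the only escaping component whose closure meets $\Gamma$.*

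*Proof.* Only the last claim needs proof. Let $i$ be a controller, and let $\Gamma_0$ be the component of $m$ in $L^{\le a}$. The slices of $L^{\le a}$ on which $b_i$ is constant are convex. So $\Gamma_0$ contains every slice it meets, and its part over any closed subinterval of $b_i(\Gamma_0)$ is a continuum.

For the same reason, distinct components of $L^{<a}$ have disjoint images under $b_i$. These images are intervals. Each is nondegenerate unless it is $\{g_i\}$, because (K2) and $\Pi$ allow a small increase in $b_i$.

Let $Z_0$ be the component of $m$ in $L^{<a}$. Choose an escaping component $Z\subseteq\Gamma_0$ such that no other escaping component has its image between $b_i(Z_0)$ and $b_i(Z)$. Choose an interior point of each of these two intervals, taking $g_i$ in the degenerate case. Let $I$ be the closed interval between the chosen points. Since $b_i\le g_i$ on $L$, the interval $I$ misses the closure of the image of every other escaping component.

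Take the part of $\Gamma_0$ over $I$. Attach a path in $Z_0$ to $m$ and a path in $Z$ to a witness. The resulting continuum meets the closure of no other escaping component. Let $\Gamma$ be the closure of the component of $m$ in its intersection with $O$. Boundary bumping provides $p^\circ$, and a descent from $p^\circ$ must enter $Z$. ∎

### B.2 Transporting the Index

For $s\in C$, let $V_s$ be the component of $K_s^{<a}$ that contains $Z$. The set $\Gamma\cup Z$ is connected and $a<\bar a$, so $V_s\subseteq W_s$. By (3), $m\notin V_s$. For an outer edge, put $\hat y_e=y_e$ if $y_e$ is low, and $\hat y_e=m$ otherwise. Then $y_e$ and $\hat y_e$ lie in the same component of $K_{e^+}^{<a}$.

**Lemma B.4 (Transport).** *Let $s\in C$. A table at $s$ has an output in $V_s$ whenever its inner entries lie in $V_{e^+}$ and its outer entries lie in the component of $\hat y_e$ in $K_{e^+}^{<a}$.*

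*Proof.* These tables form a connected family, and all their outputs lie in $K_s^{<a}$. At a nature node, the table with a point $p\in Z$ on the inner edge and $y_e$ on the outer edges has output $p$. Continuity of the output proves the claim there.

Let $s$ be a decision node. For a table with all heights below $a$, let $d$ be the index of the set of equilibria whose output lies in $V_s$. Since $V_s$ is clopen in $K_s^{<a}$, this index is defined and locally constant. It therefore depends only on the components in which the entries lie.

For $p\in L^{\le a}$, consider the table $T(p)$ with $p$ on inner edges, $y_e-\delta$ on exits, and $y_e$ on the other outer edges. On the face $F=\prod_j\mathcal D(R_{s,j})$, inner actions pay $b_j(p)$ and other actions pay at most $b_j(p)-\delta/2$. So every point of $F$ is an equilibrium with output $p$.

Let $F_\eta$ consist of the profiles in which each player puts mass at most $\eta$ outside $R_{s,j}$. For small $\eta$, uniformly in $p$, every action outside $R_{s,j}$ pays less than the current payoff throughout $F_\eta$. Nash's map therefore sends $F_\eta$ into itself, and its fixed points there form $F$. The straight-line homotopy to a constant in $F$ has no fixed point on the relative boundary of $F_\eta$. Hence $F$ has index $1$.

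The remaining equilibria form a compact set. Each gives positive weight to an outer edge, so its output has height below $a$, even when $H(p)=a$. Let $D(p)$ be the index of those among them whose output lies in $V_s$. Then $D$ is locally constant on $L^{\le a}$, and
$$d(T(p))=D(p)+\mathbf 1[p\in V_s]\qquad(p\in L^{<a}).$$

To evaluate $d(T(m))$, move the outer entries to $\hat y_e$. By Lemma 1(b), every output then equals $m$ or has height below $H(m)$. No such point lies in $V_s$. So $d(T(m))=0$ and $D(m)=0$. By connectedness, $D=0$ on $\Gamma\cup Z$. Hence $d(T(p))=1$ for $p\in Z$, and so $d=1$ for every table in the statement. ∎

Apply Lemma 3 with $S_0=C$ and $c=a$, taking the inner edges as free and the outer edges as pinned to $\hat y_e$. Its hypotheses hold by Lemma B.4, and because $\nu\ge H(m)$ and $m$ lies in no $V_s$. We obtain an anchored trap $(\mathcal T_1,H_1,m_1,a)$.

### B.3 Pruning the Trap

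**Lemma B.5 (Pruning).** *The anchored trap $(\mathcal T_1,H_1,m_1,a)$ is also a counterexample to Proposition 1.*

*Proof.* Suppose that it has a refinement as in the proposition. Restore $y_e$ on all its edges that were outer in $\mathcal T$, and call the result $\mathcal T'$. Restoring changes nothing at nature nodes. It raises no threshold $t'_j$: an old outer edge that is now an exit of $j$ was already one, so $b_j(y_e)\le b_j(\hat y_e)$. Hence $\mathcal T'$ refines $\mathcal T$, and
$$Z\subseteq V_s\subseteq O'\qquad(s\in C').\tag{4}$$

Call an edge at a node of $C'$ *removed* if it is inner in $\mathcal T$ but not in $\mathcal T'$. If there were none, strong connectivity would give $C'=C$ and $O'=O$. This contradicts (4), as $Z$ contains a witness. So $\mathcal T'$ has fewer inner edges. By Lemma B.2, each removed edge $e$ is an exit in $\mathcal T'$ of a controller of $\mathcal T$. It carries a point $y_e'\in V_{e^+}$. In particular, the uniqueness in Lemma B.3 applies. We now show that $\mathcal T'$ can be anchored at $m$.

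**Step 1: ties with removed edges.** Let $e$ be removed, with controller $k$. Let $p\in L^{\le a}\cap\overline O$ satisfy $b_k(p)=b_k(y_e')$. We claim that some path from $p$ lies, after its starting point, in an escaping component, and initially keeps $b_k$ constant.

Follow the segment from $p$ to $y_e'$, and then a path in $V_{e^+}$ to a witness in $Z$. Stop early if $b_j=t_j-\delta/4$ for some $j$. The traversed part of the segment consists of promises at the source of $e$. Indeed, $k$ can mix between $e$ and another inner edge carrying $p$, with the threats used in Lemma B.2. Now apply $\Pi$. By convexity and (2), the resulting path has height below $a$ after its start. It ends at a witness, which proves the claim.

**Step 2: $\Gamma\subseteq O'$.** By (4), $p^\circ\in\overline{O'}$. If $\Gamma\not\subseteq O'$, connectedness gives $p\in\Gamma$ with $b_j(p)=t_j'$ for some $j$. If a removed edge attains $t_j'$, use Step 1. Otherwise $t_j'\le t_j$, and we use Lemma B.1. In both cases, an escaping component whose closure meets $\Gamma$ contains a point with $b_j=t_j'$. This component is $Z$, contradicting (4).

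**Step 3: a new height.** Consider an outer promise of $\mathcal T'$ that is not low. It is joined to $m$ by a continuum in $K_{e^+}$ whose points outside $\Gamma$ have height below $a$. For old outer edges, this follows from Definition 6. For a removed edge, use $\Gamma$, the descent from $p^\circ$, and a path in $V_{e^+}$. Let $\Lambda$ be the union of $\Gamma$ and these finitely many continua.

Choose a smooth $f\ge0$, with compact support in $\{H<\bar a\}$, that vanishes on $\Lambda$ and is positive on $\{H\le a\}\setminus\Lambda$. For small $\kappa>0$, the height $\tilde H=H+\kappa f$ has the same sets $W_s$. They are still minimised at $m$, and low promises remain low. Moreover,
$$\tilde H(p)\le a\ \text{ and }\ p\notin\Gamma\quad\Longrightarrow\quad H(p)<a.\tag{5}$$
Superscripts on sets continue to refer to $H$.

**Step 4: the escape level of $(\mathcal T',\tilde H,m)$ exceeds $a$.** Suppose not, and fix $s\in C'$. Then some continuum $\Delta\subseteq K_s\cap\{\tilde H\le a\}$ contains $m$ and a point $w\notin O'$. By Step 2, $w\notin\Gamma$. Apply boundary bumping to $\Delta\setminus\Gamma$ and use (5). The component $V'$ of $w$ in $K_s^{<a}$ then has a point $p\in\Gamma$ in its closure. By (4), $V'\neq V_s$.

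We first show that $\Pi v\in V'$ for all $v\in V'$ close to $p$. If $H(p)<a$, this follows from (K3), since $\Pi p=p$. It is trivial if $Y$ is empty. In the remaining case $H(p)>\max_YH$. This forces $r(p)>r_0$, because otherwise $p\le y$ for some $y\in Y$. So a nearby $v=(b,r)$ has $r>r_0$ and $b-r\le g-r_0$. By Lemma 2(b), the pair $(b\wedge g,b-r)$ is attainable at $s$. The whole segment from $v$ down to $\Pi v=(b\wedge g,r)$ therefore lies in $K_s^{<a}$.

Next we show that $\Pi v$ lies in an escaping component. If $\Pi v\notin O$, it is itself a witness, being close to $p\in\overline O$. Otherwise $\Pi v\in O\cap O'$. Follow a path in $V'$ from $\Pi v$ to $w$ until it first leaves $O\cap O'$, and apply $\Pi$. Since $g>t$ and $g\ge b(m)>t'$, the endpoint is either a witness or a point to which Step 1 applies. In both cases its component is escaping.

There are only finitely many escaping components. Letting $v\to p$, we find one that meets $V'$ and has $p$ in its closure. It must be $Z$. So $V'=V_s$, a contradiction.

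By Steps 2–4, $(\mathcal T',\tilde H,m,\bar a)$ is anchored; note that $\Pi'm=m$ because $Y'\subseteq Y$. It has fewer inner edges than $\mathcal T$, so it satisfies Proposition 1. The resulting refinement also refines $\mathcal T$, with the same sets $W_s$. This contradicts the choice of $\mathcal T$. ∎

### B.4 Termination

By Lemma B.5 and minimality, $\mathcal T_1$ has the same nodes and inner edges as $\mathcal T$. So the construction can be repeated indefinitely. All outer promises of $\mathcal T_1$ are low, and those at decision nodes have slack. By properties 3 and 4 of Lemma 3, the trap and the height do not change after the first round.

We obtain points $m_1,m_2,\dots$ with escape levels $a_1>a_2>\cdots$, all below $a$. The components produced in successive rounds are nested. Hence $H_1(m_k)\ge H_1(m_1)$, and for $l>k$ the points $m_k$ and $m_l$ lie in different components of $K_s\cap\{H_1<a_k\}$.

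Let $\theta_1<H_1(m_1)$ be the largest outer height in $\mathcal T_1$, and let $\lambda_0$ be its descent constant. In round $k$, the descent from the route stays in the component on which $m_k$ is minimal. Lemma B.1 therefore gives
$$a_k-H_1(m_k)\ \ge\ \lambda_0(a_k-\theta_1)\ \ge\ \lambda_0\big(H_1(m_1)-\theta_1\big)>0 .$$
By (K3) and the uniform continuity of $H_1$ on bounded sets, the points $m_k$ are pairwise separated by a fixed positive distance. They all lie in the compact set $\{H_1\le a\}$, which is impossible. This proves Proposition 1. ∎
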